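# A short proof that irreducible operators are dense under normed ideal perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi proved that every operator in a properly infinite semifinite factor with separable predual becomes irreducible after an arbitrarily small perturbation from any normed ideal satisfying Kuroda's condition. We give a short proof based on the spectral theorem and Fubini's theorem. The perturbation is chosen at random. No irreducible subfactor is needed as input, and types I and II are treated together. The argument proves the theorem for all semifinite von Neumann algebras with separable predual.

## 1. The theorem and its background

Let $M$ be a von Neumann algebra with separable predual, center $Z(M)$, and a faithful normal semifinite trace $\tau$. A projection $e$ is *$\tau$-finite* if $\tau(e)<\infty$. Write $R(w)$ for the range projection of $w$, and put
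$$\mathcal F=\{w\in M:\tau(R(w))<\infty\}.$$

As in [13, Definition 2.1], a *normed ideal* is a two-sided ideal $\mathcal K_\Phi$ lying between $\mathcal F$ and its operator-norm closure, with a complete norm $\Phi$ such that

- $\Phi(uwv)=\Phi(w)$ for all unitaries $u,v\in M$;
- $\Phi$ dominates a positive multiple of the operator norm.

Let $\mathcal K^0_\Phi$ be the $\Phi$-closure of $\mathcal F$. *Kuroda's condition* is
$$\frac{\Phi(e)}{\tau(e)}\longrightarrow 0\quad\text{as }\tau(e)\to\infty\text{ through $\tau$-finite projections.}\tag{K}$$
It is vacuous if $\tau(1)<\infty$.

**Theorem 1.** *Assume* (K). *For every $x\in M$ and $\varepsilon>0$ there is $y\in M$ such that*
$$x-y\in\mathcal K_\Phi^0,\qquad \Phi(x-y)\le\varepsilon,\qquad W^*(y)'\cap M=Z(M).$$

An operator $y$ with the last property is called *irreducible* in $M$. When $M$ is a properly infinite factor, Theorem 1 is exactly the main theorem of Shi [13, Theorem 3.5].

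### Previous results

Halmos [4] proved that irreducible operators are norm dense in $B(H)$, and recorded Douglas's observation that the same holds for the Hilbert–Schmidt norm. Radjavi and Rosenthal [12] gave a very short proof of norm density. Together with Kuroda's diagonalization theorem [8], their method covers the Schatten $p$-norms for $p>1$; see Herrero [6, Lemma 4.33] and the account in [2]. This method depends on minimal projections.

Shi's proof quotes the diagonalization theorem of Li, Shen and Shi [9] and then separates types $\mathrm I_\infty$ and $\mathrm{II}_\infty$. The second case uses:

- Popa's theorem [10] on irreducible hyperfinite subfactors;
- the irrational rotation algebra and Connes's classification of injective factors;
- the Connes–Feldman–Weiss conjugacy theorem for Cartan subalgebras.

For the operator norm, Fang, Shi and Wen [3] treat all factors with separable predual. Adappa, Ma, Shen, Shi and Yang [1] treat all von Neumann algebras with separable predual, with perturbations in any weakly dense norm-closed ideal. These two papers avoid Cartan subalgebras. They still need Popa's theorem or its extension by Sinclair and Smith, as well as single generation of the hyperfinite factor.

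The proofs in [1, 3, 13] share one plan. They import an irreducible operator for each corner of $M$, separate the spectra of the corners, and link the corners by off-diagonal entries.

### What is new

Proposition 3 replaces that whole plan, and the structure theorems behind it, by two applications of an elementary lemma on random linear combinations. The existence of irreducible operators in $\mathrm{II}_1$ factors is now a consequence of the proof. To my knowledge this argument is new, and so is Theorem 1 for non-factors and general $\Phi$.

The guiding idea is that of [12]: give $\operatorname{Re}y$ distinct eigenvalues and give $\operatorname{Im}y$ nonzero matrix entries. To speak of matrix entries without minimal projections, we use the standard picture of $L^2(M)$ as a bimodule over a maximal abelian subalgebra, familiar from Pukánszky [11]. The other step, Lemma 4, is the classical argument of von Neumann [14] and Kuroda [8], in the block-diagonal form of Halmos [5]; compare [9]. We prove it in full.

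### Standard facts used

Apart from Fubini's theorem and elementary properties of projections and traces, we use the following textbook facts (see [7]).

- Since $M$ has separable predual, its unit ball is weak\* compact and metrizable, and $L^2(M,\tau)$ is separable. Every projection is the supremum of an increasing sequence of $\tau$-finite projections.
- (Spectral theorem.) A commutative $*$-algebra of operators on a separable Hilbert space is unitarily equivalent to an algebra of multiplication operators on $L^2(X,\mu)$, for some probability space $(X,\mu)$.

Note also that a series $\sum w_j$ with $w_j\in\mathcal F$ and $\sum\Phi(w_j)<\infty$ converges in $\mathcal K^0_\Phi$, and hence in operator norm.

## 2. A random perturbation

Give $\Omega=(0,1)^{\mathbb N}$ the product Lebesgue measure. The next lemma says that a random linear combination of functions has no accidental zeros. Equalities between functions are understood almost everywhere.

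**Lemma 2.** *Let $(X,\mu)$ be a probability space, and let $f_0,f_1,\ldots\in L^1(\mu)$ satisfy $\sum\|f_j\|_1<\infty$. For $t\in\Omega$ put $F_t=f_0+\sum_{j\ge1}t_jf_j$. Then almost every $t$ has the following property: for every measurable function $g$,*
$$gF_t=0\quad\Longrightarrow\quad gf_j=0\ \text{ for all }j\ge1 .$$

*Proof.* After discarding a null set, $\sum|f_j(\xi)|<\infty$ for every $\xi\in X$, and $F_t(\xi)$ is jointly measurable. For $j\geq 1$ let
$$E_j=\{(t,\xi):F_t(\xi)=0,\ f_j(\xi)\neq0\}.$$
If $\xi$ and all coordinates of $t$ except $t_j$ are fixed, at most one value of $t_j$ gives a point of $E_j$. So $E_j$ is null by Fubini's theorem. By Fubini's theorem again, for almost every $t$ all the sections $\{\xi:(t,\xi)\in E_j\}$ are null. For such $t$, every $f_j$ with $j\geq1$ vanishes almost everywhere on the zero set of $F_t$. This gives the implication for all $g$ at once. ∎

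Call $a\in M$ *block diagonal* if it commutes with a sequence of $\tau$-finite projections $p_n\uparrow1$. The following proposition does not require (K).

**Proposition 3.** *Let $a,b\in M$ be self-adjoint, with $a$ block diagonal, and let $\eta>0$. There are positive $h,k\in\mathcal K^0_\Phi$ with $\Phi(h),\Phi(k)\le\eta$ and $R(h)=1$ such that*
$$\{a+h,\ b+k\}'\cap M=Z(M).$$

*Proof.* Let $p_n\uparrow 1$ be $\tau$-finite projections commuting with $a$. Let $A$ be any maximal abelian $*$-subalgebra of $M$ containing $a$ and all the $p_n$.

*Step 1: commutators become products.* The left and right multiplications by elements of $A$ generate a commutative $*$-algebra on $L^2(M,\tau)$. Choose a probability space $(X,\mu)$ and a unitary $U:L^2(M,\tau)\to L^2(X,\mu)$ that turns them into multiplication operators. For $c\in A$, let $\delta(c)\in L^\infty(\mu)$ be the function corresponding to the operator $w\mapsto[c,w]=cw-wc$. For $w\in M$, put $U_n(w)=U(p_nw)$.

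The maps $\delta$ and $U_n$ are linear and bounded into $L^1(\mu)$, since
$$\|\delta(c)\|_\infty\le2\|c\|,\qquad \|U_n(w)\|_2\le\tau(p_n)^{1/2}\|w\|.$$
For $c\in A$ and $w\in M$ we have $p_n[c,w]=[c,p_nw]$, so $U_n([c,w])=\delta(c)U_n(w)$. As $p_n\uparrow1$, it follows that
$$[c,w]=0\quad\Longleftrightarrow\quad \delta(c)\,U_n(w)=0\ \text{ for all }n.\tag{1}$$

*Step 2: choice of $h$ and $k$.* Take weak\* dense sequences $(u_m)$ and $(v_m)$ in the positive parts of the unit balls of $A$ and $M$, respectively, with $u_1=1$. Enumerate the elements $p_nu_mp_n$ as $(c_j)$ and the elements $p_nv_mp_n$ as $(d_j)$. These are positive elements of $\mathcal F$. Since $p_n\uparrow1$, the $c_j$ generate $A$ and the $d_j$ generate $M$. After multiplying each by a positive scalar, we may assume that $\sum\Phi(c_j)\le\eta$ and $\sum\Phi(d_j)\le\eta$.

For $s,t\in\Omega$ put
$$h=\sum_j s_jc_j\in A,\qquad k=\sum_j t_jd_j .$$
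These are positive elements of $\mathcal K_\Phi^0$ with $\Phi(h),\Phi(k)\le\eta$. Also $h$ dominates a positive multiple of each $p_n$, so $R(h)=1$.

Apply Lemma 2 to the sequence $\delta(a),\delta(c_1),\delta(c_2),\dots$ and, for each $n$, to the sequence $U_n(b),U_n(d_1),U_n(d_2),\dots$. Only countably many null sets are excluded. We can therefore fix $s$ and $t$ such that, for every measurable $g$ and all $n$ and $j$,
$$g\,\delta(a+h)=0\ \Longrightarrow\ g\,\delta(c_j)=0,\tag{2}$$
$$g\,U_n(b+k)=0\ \Longrightarrow\ g\,U_n(d_j)=0.\tag{3}$$

*Step 3: the commutant.* Suppose that $z\in M$ commutes with $a+h$ and $b+k$.

By (1), $\delta(a+h)U_n(z)=0$ for all $n$. By (2), $\delta(c_j)U_n(z)=0$ for all $n$ and $j$. By (1), $z$ commutes with every $c_j$. Hence $z\in A'\cap M=A$, and $\delta(z)$ is defined.

By (1), $\delta(z)U_n(b+k)=0$ for all $n$. By (3), $\delta(z)U_n(d_j)=0$ for all $n$ and $j$. By (1), $z$ commutes with every $d_j$. Hence $z\in Z(M)$. ∎

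## 3. Proof of Theorem 1

It remains to make the real part block diagonal. This is the only place where (K) is used.

A self-adjoint contraction $c$ is the average of the two unitaries $c\pm i(1-c^2)^{1/2}$. Unitary invariance therefore gives
$$\Phi(cw),\ \Phi(wc)\le\|c\|\,\Phi(w)\qquad(c=c^*\in M,\ w\in\mathcal K_\Phi).\tag{4}$$

**Lemma 4.** *Assume* (K). *For every self-adjoint $a\in M$ and $\eta>0$ there is a self-adjoint $r\in\mathcal K_\Phi^0$ with $\Phi(r)\le\eta$ such that $a-r$ is block diagonal.*

*Proof.* We first claim that every $\tau$-finite projection $f$ lies under $\tau$-finite projections $p$ with $\Phi([a,p])$ arbitrarily small.

Fix $C>\|a\|$ and divide $[-C,C)$ into $2^m$ equal half-open intervals. Let $\lambda_{m,i}$ be their midpoints and $q_{m,i}$ the corresponding spectral projections of $a$. Put
$$a_m=\sum_i\lambda_{m,i}\,q_{m,i},\qquad g_m=\sum_iR(q_{m,i}f).$$
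Then $\|a-a_m\|\le C2^{-m}$. For any projection $q$ we have $R(qf)\le q$ and $\tau(R(qf))=\tau(R(fq))\le\tau(f)$. So $g_m$ is a projection commuting with $a_m$, and
$$g_mf=f,\qquad \tau(g_m)\le2^m\tau(f).$$
Each $q_{m,i}f$ is the sum of two of the $q_{m+1,j}f$, so the $g_m$ increase. By (4),
$$\Phi([a,g_m])=\Phi([a-a_m,g_m])\le2C\,2^{-m}\,\Phi(g_m).$$
If $\tau(g_m)\to\infty$, then $2^{-m}\Phi(g_m)\le\tau(f)\Phi(g_m)/\tau(g_m)\to0$ by (K). Otherwise $g=\sup g_m$ is $\tau$-finite, and $2^{-m}\Phi(g_m)\le2^{-m}\Phi(g)\to0$ by (4). This proves the claim.

Now take $\tau$-finite projections $f_n\uparrow1$. Starting from $p_0=0$, use the claim to choose $\tau$-finite projections
$$p_n\ge p_{n-1}\vee f_n\quad\text{with}\quad\Phi([a,p_n])\le2^{-n-1}\eta .$$
Then $p_n\uparrow1$. Put $e_n=p_n-p_{n-1}$ and
$$r=\sum_{n\ge1}\big((1-p_n)\,a\,e_n+e_n\,a\,(1-p_n)\big).$$
The two terms of the $n$th summand equal $(1-p_n)[a,p_n]e_n$ and $-e_n[a,p_n](1-p_n)$. By (4), the series converges to a self-adjoint $r\in\mathcal K_\Phi^0$ with $\Phi(r)\le\eta$. For $m\ne n$ we have $e_mre_n=e_mae_n$. Hence $a-r$ commutes with every $e_n$, and so with every $p_n$. ∎

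**Proof of Theorem 1.** Write $x=a+ib$ with $a,b$ self-adjoint, and let $\eta=\varepsilon/3$. Take $r$ from Lemma 4. Take $h,k$ from Proposition 3, applied to $a-r$ and $b$. Put
$$y=(a-r+h)+i(b+k).$$
Then $x-y=r-h-ik\in\mathcal K_\Phi^0$ and $\Phi(x-y)\le\varepsilon$. Finally,
$$W^*(y)'\cap M=\{a-r+h,\ b+k\}'\cap M=Z(M).\qquad∎$$

## 4. A by-product: normal operators

Proposition 3 also gives the second theorem of Shi's paper [13, Theorem 4.1], in which (K) is not assumed. A short proof for $B(H)$ is given in [2, §2.2], and the off-diagonal perturbation in Case 2 below also appears there.

**Theorem 5.** *If $M$ is a factor and $x$ is normal, the conclusion of Theorem 1 holds without* (K).

*Proof.* Write $x=a+ib$ with commuting self-adjoint $a,b$. Let $q_t$ be the spectral projection of $a$ for $(-\infty,t]$. If $\tau(1)<\infty$, then $a$ is block diagonal and Proposition 3 applies. So assume $\tau(1)=\infty$.

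*Case 1: for every $t$, one of $q_t$ and $1-q_t$ is $\tau$-finite.* Let $\lambda=\sup\{t:\tau(q_t)<\infty\}$, a real number. Choose $\tau$-finite projections $f_n$ increasing to the spectral projection of $a$ for $\{\lambda\}$. The projections
$$q_{\lambda-1/n}+f_n+(1-q_{\lambda+1/n})$$
are $\tau$-finite, commute with $a$, and increase to $1$. Again Proposition 3 applies.

*Case 2: some $q=q_t$ satisfies $\tau(q)=\tau(1-q)=\infty$.* Infinite projections in a factor with separable predual are equivalent. So there is a self-adjoint unitary $u\in M$ with $qu=u(1-q)$.

Apply Proposition 3 in the factor $qMq$, with the restrictions of $\tau$ and $\Phi$, to the pair $0,\ qbq$ with $\eta=\varepsilon/3$. We obtain positive $h,k\in qMq$ with $R(h)=q$ and $\{h,\ qbq+k\}'\cap qMq=\mathbb Cq$. Put
$$b'=b+k+hu+uh,\qquad y=a+ib'.$$
Then $x-y\in\mathcal K_\Phi^0$ and $\Phi(x-y)\le\varepsilon$. Since $b$ commutes with $q$,
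$$qb'q=qbq+k,\qquad qb'(1-q)=hu,\qquad(1-q)b'q=uh .$$

Let $z\in W^*(y)'\cap M$. It commutes with $q\in W^*(a)$, and hence with these three operators. It therefore commutes with $h=(hu\cdot uh)^{1/2}$. Thus $zq=\alpha q$ for a scalar $\alpha$, and
$$hu(z-\alpha)=(z-\alpha)hu=0.$$
Since $R(h)=q$, this gives $0=qu(z-\alpha)=u(1-q)(z-\alpha)$. Hence $z=\alpha1$. ∎

We make no claim about removing (K) for arbitrary $x$. That question is [13, Problem 1.2], and it contains the trace-class problem studied in [2].
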